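\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\Ord}{\mathcal{O}}
\DeclareMathOperator{\dvg}{div}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}

\begin{document}

\title{Twistless Tori near Focus-Focus Points by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of Dullin and V\~u
  Ng\d{o}c that near a focus-focus fibre with loxodromic eigenvalues
  each small non-zero energy carries exactly one torus without twist.
  The twist is read off from the average of a Lie bracket over the
  torus, and the leading term of the integrand is a linear function of
  the first integrals times a positive weight. Eliasson's normal form,
  the circle action and the asymptotics of the periods are not needed.
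  The same formula gives the Kolmogorov condition on all nearby tori.

\vspace*{1ex}

\noindent
Math.\ Class.: 37J35, 37J40, 70H06, 70H08
\end{abstract}

\section{Introduction}

Let $H$ and $L$ be smooth Poisson commuting functions on a
four-dimensional manifold with symplectic form $\Omega$. Let $m$ be a
zero of the Hamiltonian vector field $X$ of $H$, with $H(m)=L(m)=0$.
We suppose that $m$ is \emph{loxodromic}: its eigenvalues are
$\pm\lambda$, $\pm\bar\lambda$, where $\lambda=\alpha+\imag\omega$ and
$\alpha\omega\neq0$. Darboux's theorem and linear algebra
\cite{Williamson,Arnold} give coordinates $(z,w)\in\C^2$ centred at
$m$ in which $\Omega=\Re(\dee z\wedge\dee w)$ and the quadratic part
of $H$ is $\Re(\lambda zw)$. The linear part of $X$ is then
\[
  X_0=(\lambda z,-\lambda w).
\]
This field acts diagonally on the monomials in $z,\bar z,w,\bar w$,
and in degrees one and two it annihilates only $zw$ and
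$\bar z\bar w$. Since $XL=0$, the function $L$ has no linear part, and
its quadratic part is a combination of $\Re(zw)$ and $\Im(zw)$.

Let $\Lambda$ be the component of $\{H=L=0\}$ through $m$. As in
\cite{DV,Ngoc03}, we speak of a \emph{focus-focus singularity} if the
quadratic parts of $H$ and $L$ are linearly independent, $\Lambda$ is
compact, and $m$ is the only critical point of $(H,L)$ on $\Lambda$.
An invertible real linear change of $(H,L)$ then produces a complex
valued function $G$ with
\begin{equation}\label{eq:G}
  G=zw+O(r^3),\qquad H=\Re(\lambda G),\qquad
  \text{where } r^2=|z|^2+|w|^2 .
\end{equation}
We use $G$ as the energy-momentum map and denote its values by
$\zeta$. The lines of constant energy are $\Re(\lambda\zeta)=h$.

By the Liouville-Arnold theorem \cite{Arnold}, a compact regular
component of a fibre of $G$ is a torus. Near it there are angles
$\theta=(\theta_1,\theta_2)$ and actions $I=(I_1,I_2)$ such that
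$\Omega=\sum\dee\theta_i\wedge\dee I_i$ and $I$ is related to $G$ by a
local diffeomorphism of the plane. Thus $X=\nu\cdot\partial_\theta$,
with frequencies $\nu=\partial H/\partial I$. The \emph{rotation
number} is $[\nu_1:\nu_2]\in\R P^1$, and the \emph{twist} is its
derivative along the line of constant energy. The isoenergetic KAM
theorem requires a non-zero twist, whereas Kolmogorov's version
requires $\det\partial\nu/\partial I\neq0$.

Zung \cite{Zung96} was the first to study Kolmogorov's condition near
a general focus-focus fibre; see also Rink \cite{Rink}. Dullin and
Ivanov \cite{DI} found twistless tori in the Hamiltonian Hopf
bifurcation by means of elliptic integrals. Dullin and V\~u Ng\d{o}c
\cite{DV} then obtained the general result, which we prove again here.

\begin{teo}\label{teo:main}
  For every focus-focus singularity with loxodromic eigenvalues there
  are $h_0>0$ and a neighbourhood $U$ of $\Lambda$, consisting of
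  $\Lambda$ and of regular tori, with the following properties. For
  $0<|h|<h_0$ exactly one torus of energy $h$ in $U$ has vanishing
  twist. For $h=0$ no regular torus in $U$ has vanishing twist. The
  values of $G$ on the twistless tori form, together with the origin,
  a $C^1$ curve transversal to the lines of constant energy.
\end{teo}

The exception $h=0$ is implicit in \cite{DV}, where the curve also
meets the line $h=0$ at the singular value only.

The proof in \cite{DV}, the only earlier one known to us,
differentiates a formula for the multivalued rotation number. That
formula rests on three results: Eliasson's smooth symplectic normal
form \cite{Eliasson}, a circle action near $\Lambda$
\cite{Zung97,Ngoc00}, and the logarithmic expansion of the period
lattice \cite{Ngoc03}. The first is a substantial theorem, whose
complete proof is the subject of the later papers \cite{VW,Chaperon}.

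None of the three is used below. We need only the Taylor expansion
\eqref{eq:G} and the existence of action-angle variables near a
regular torus, and we never compute an action, a period or a rotation
number. The twist vanishes when a certain function $b$ has zero mean
on the torus (Lemma~\ref{lem:mean}). Up to a smaller term, $b$ is
$r^{-4}$ times a linear function of $G$ (Lemma~\ref{lem:b}). This
linear function is constant on the torus, so the integrals only have
to be estimated by order of magnitude (Lemma~\ref{lem:int}).

The function $b$ is not new. It is the torsion of KAM theory without
action-angle variables \cite{LGJV}, \cite[Section 2.4]{HL}, and a
similar bracket formula is known for the derivative of the period of a
planar centre \cite{FGG}. The final step, in which a rescaled twist is
extended to a $C^1$ function at the origin, follows \cite{DV}. Our
contribution is the evaluation of $b$ near $m$ and its use in place of
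the normal form.

\section{Rotation Number}

Choose a Riemannian metric that is Euclidean in $(z,w)$ near $m$. For
$\kappa\in\C$ define, at the regular points of $G$,
\begin{equation}\label{eq:Yb}
  Y=\dee G^*(\dee G\,\dee G^*)^{-1}\kappa,\qquad
  b=\Omega([Y,X],Y),
\end{equation}
where the star is the adjoint of a real linear map. Then
$\dee G(Y)=\kappa$. A prime will denote the derivative of a function
of $\zeta$ in the direction $\kappa$.

Let $\mu$ be the Liouville measure on the fibres of $G$, defined by
writing the symplectic volume as $\dee\mu\,\dee^2\zeta$. On each
regular torus it is a positive constant times
$\dee\theta_1\dee\theta_2$.

\begin{lem}\label{lem:mean}
  The mean of $b$ over a regular torus is $\nu'\cdot I'$. If
  $\kappa\neq0$ and $\Re(\lambda\kappa)=0$, this mean vanishes if and
  only if the twist does.
\end{lem}

\begin{proof}
  In action-angle variables
  $Y=I'\cdot\partial_I+v\cdot\partial_\theta$ for some
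  $v=v(\theta,I)$, and $I'$ does not depend on $\theta$. Hence
  \[
    [Y,X]=(\nu'-Xv)\cdot\partial_\theta,\qquad b=(\nu'-Xv)\cdot I' .
  \]
  The derivative $Xv=(\nu\cdot\partial_\theta)v$ has zero mean, which
  proves the first claim. In the second, $\nu$ and $I'$ are non-zero
  vectors in the plane with $\nu\cdot I'=H'=0$. So $\nu'\cdot I'=0$
  means that $\nu'$ is a multiple of $\nu$, that is,
  $[\nu_1:\nu_2]'=0$.
\end{proof}

\section{Tori near the Singular Fibre}

We write $f=\Ord(r^k)$ if $f$ is smooth near $\Lambda$ except possibly
at $m$, and for every $j\geq0$ its derivatives of order $j$ are
$O(r^{k-j})$ at $m$. The symbol $\Ord(|\zeta|^k)$ has the
corresponding meaning for functions of small $\zeta\neq0$. We extend
$r$ from a neighbourhood of $m$ so that it is smooth and positive
elsewhere. Taylor's formula gives $G=zw+\Ord(r^3)$, so that
$\dee G^*\kappa=\kappa(\bar w,\bar z)+\Ord(r^2)$ and
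$\dee G\,\dee G^*=r^2\,\mathrm{Id}+\Ord(r^3)$. Thus $m$ is an isolated
critical point, and
\begin{equation}\label{eq:XY}
  X=X_0+\Ord(r^2),\qquad Y=r^{-2}V+\Ord(1),\qquad
  \text{where } V=\kappa(\bar w,\bar z).
\end{equation}

In a small bidisc $B=\{|z|,|w|<\delta\}$ each fibre consists of two
graphs. Indeed, fix $z$ with $0<|z|<\delta$. On the disc $|w|\leq|z|$
the map $w\mapsto G(z,w)/z$ equals $w+O(|z|^2)$ and has derivative
$\mathrm{Id}+O(|z|)$. For small $\delta$ it is therefore injective,
and by the contraction principle its image lies between the closed
discs of radii $|z|/2$ and $2|z|$. So the part of $G^{-1}(\zeta)$ in
$B\setminus\{m\}$ with $|w|\leq|z|$ is a graph $w=w(z)$. Its domain
contains every such $z$ with $|z|^2\geq2|\zeta|$ and none with
$|z|^2<|\zeta|/2$. On this graph
\begin{equation}\label{eq:graph}
  r\asymp|z|,\qquad
  \dee\mu=\frac{\dee^2z}{|\det D_wG|}\asymp\frac{\dee^2z}{|z|^2},
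\end{equation}
where $D_w$ is the real derivative in $w$, and $\asymp$ means that the
ratio lies between two positive constants independent of $\zeta$. The
second graph is obtained by exchanging $z$ and $w$.

It is standard that there is one torus near $\Lambda$ for each small
$\zeta\neq0$. We check that this, too, needs no normal form. The
graphs for $\zeta=0$ show that $\Lambda$ contains regular points and
is open in $G^{-1}(0)$. Take a compact neighbourhood $K$ of $\Lambda$
with no further zeros or critical points of $G$, and an open disc $D$
about $0$ that misses $G(\partial K)$. Let $U$ be the component of
$K\cap G^{-1}(D)$ containing $\Lambda$. Then
$G:U\setminus\Lambda\to D\setminus\{0\}$ is a proper submersion, hence
a fibre bundle. Its total space is connected, because
$\Lambda\setminus\{m\}$ has codimension two. A small loop around $0$
therefore permutes the components of a fibre transitively. It also
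fixes one of them, since $G$ has a local section through a regular
point of $\Lambda$. Hence $T_\zeta=U\cap G^{-1}(\zeta)$ is a single
torus for each $\zeta\in D\setminus\{0\}$.

\begin{lem}\label{lem:int}
  Let $k>0$ and $f=\Ord(r^{-k})$. Then, as $\zeta\to0$,
  \[
    \int_{T_\zeta}r^{-k}\,\dee\mu\asymp|\zeta|^{-k/2},\qquad
    \int_{T_\zeta}f\,\dee\mu=\Ord(|\zeta|^{-k/2}).
  \]
\end{lem}

\begin{proof}
  The part of $T_\zeta$ outside $B$ contributes a bounded amount,
  since $G$ is a submersion on the compact set $K\setminus B$. By
  \eqref{eq:graph} each of the two graphs contributes to the first
  integral at most a constant times
  \[
    \int_{|z|^2\geq|\zeta|/2}|z|^{-k-2}\,\dee^2z\asymp|\zeta|^{-k/2}.
  \]
  The annulus $2|\zeta|\leq|z|^2\leq4|\zeta|$ gives the matching lower
  bound. This proves the first claim, and it bounds the second
  integral.

  It remains to bound the derivatives. The flow of $Y$ carries
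  $T_\zeta$ to $T_{\zeta+t\kappa}$ and preserves $\dee^2\zeta$, so it
  changes $\mu$ by the same factor as the symplectic volume. Therefore
  \[
    \Bigl(\int_{T_\zeta}f\,\dee\mu\Bigr)'
    =\int_{T_\zeta}\dvg(fY)\,\dee\mu .
  \]
  By \eqref{eq:XY} we have $\dvg(fY)=\Ord(r^{-k-2})$. So each
  differentiation, in any direction $\kappa$, replaces $k$ by $k+2$
  and costs one factor $|\zeta|^{-1}$.
\end{proof}

\section{Vanishing Twist}

The computation that decides the matter involves only the linear
fields $X_0$ and $V$.

\begin{lem}\label{lem:b}
  For every $\kappa\in\C$,
  \[
    b=4\alpha\,r^{-4}\,\Re(\kappa^2\bar G)+\Ord(r^{-1}).
  \]
\end{lem}

\begin{proof}
  Insert \eqref{eq:XY} into \eqref{eq:Yb}. Every term containing a
  remainder is $\Ord(r^{-1})$. The term in which $r^{-2}$ is
  differentiated drops out, because $\Omega(V,V)=0$. Hence
  $b=r^{-4}\,\Omega([V,X_0],V)+\Ord(r^{-1})$. Now
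  \[
    [V,X_0]=\kappa(\lambda\bar w,-\lambda\bar z)
           -\kappa(-\bar\lambda\bar w,\bar\lambda\bar z)
           =2\alpha\kappa(\bar w,-\bar z),
  \]
  so $\Omega([V,X_0],V)=4\alpha\Re(\kappa^2\bar z\bar w)$. Finally,
  $zw=G+\Ord(r^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
  Integrate Lemma~\ref{lem:b} over $T_\zeta$, where $G=\zeta$, and
  divide by $4\alpha\int r^{-4}\dee\mu$. By Lemma~\ref{lem:int} the
  remainder integrates to $\Ord(|\zeta|^{-1/2})$, and the reciprocal
  of the divisor is $\Ord(|\zeta|^2)$. We obtain
  \begin{equation}\label{eq:S}
    S_\kappa(\zeta):=
    \frac{\int_{T_\zeta}b\,\dee\mu}
         {4\alpha\int_{T_\zeta}r^{-4}\,\dee\mu}
    =\Re(\kappa^2\bar\zeta)+\Ord(|\zeta|^{3/2}).
  \end{equation}
  The first derivatives of the error are $O(|\zeta|^{1/2})$, so
  setting $S_\kappa(0)=0$ makes $S_\kappa$ a $C^1$ function on $D$.

  Take $\kappa=\imag\bar\lambda$, for which $\Re(\lambda\kappa)=0$. By
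  Lemma~\ref{lem:mean} the torus $T_\zeta$ is twistless if and only if
  $S_\kappa(\zeta)=0$. At the origin the map
  $\zeta\mapsto(h,S_\kappa)$ has the linear part
  \[
    \zeta\mapsto\bigl(\Re(\lambda\zeta),\,-\Re(\lambda^2\zeta)\bigr),
  \]
  which is invertible because $\lambda$ is not real. Thus
  $(h,S_\kappa)$ are $C^1$ coordinates near $\zeta=0$. Shrink $U$ to
  its part over a small square $|h|,|S_\kappa|<h_0$. The twistless
  tori then correspond to the points $(h,0)$ with $0<|h|<h_0$, and the
  point $(0,0)$ corresponds to $\Lambda$.
\end{proof}

The tangent to the twistless curve at the origin is
$\Re(\lambda^2\zeta)=0$. With $\zeta=j_1-\imag j_2$ and
$h=\alpha j_1+\omega j_2$ this reads
$(\omega^2-\alpha^2)h=\omega(\omega^2+\alpha^2)j_2$, in agreement with
\cite{DV}. If \eqref{eq:G} holds with a real $\lambda\neq0$, as it
does for the spherical pendulum, then \eqref{eq:S} remains valid.
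There is still a $C^1$ curve of twistless tori, but it is tangent to
the line $h=0$.

\section{Kolmogorov Condition}

By letting $\kappa$ vary in \eqref{eq:S} we also recover the
non-degeneracy of the frequency map \cite{Zung96,DV,Rink}.

\begin{teo}
  On every regular torus sufficiently close to $\Lambda$ one has
  $\det\partial\nu/\partial I<0$.
\end{teo}

\begin{proof}
  By Lemma~\ref{lem:mean} the real quadratic form
  $\kappa\mapsto S_\kappa(\zeta)$ is a non-zero multiple of
  $\nu'\cdot I'$. This is the Hessian $\partial\nu/\partial I$ of $H$,
  pulled back by the isomorphism $\kappa\mapsto I'$. The form
  $\Re(\kappa^2\bar\zeta)$ has eigenvalues $\pm|\zeta|$, and for small
  $\zeta$ an error $O(|\zeta|^{3/2})$ does not change their signs.
\end{proof}

\noindent\emph{Remark.} The paper \cite{DV} also describes the level
curves of the rotation number and gives the asymptotic size of
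$\det\partial\nu/\partial I$. These are separate results, which we
have not reproved.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Mathematical Methods of Classical
  Mechanics}, Springer, New York, 1978.

\bibitem{Chaperon} M.~Chaperon, Normalisation of the smooth
  focus-focus: a simple proof (with an appendix by Jiang Kai),
  \emph{Acta Math. Vietnam.} 38 (2013).

\bibitem{DI} H.~R. Dullin and A.~V. Ivanov, Vanishing twist in the
  Hamiltonian Hopf bifurcation, \emph{Physica D} 201 (2005);
  arXiv:nlin/0305037.

\bibitem{DV} H.~R. Dullin and S.~V\~u Ng\d{o}c, Vanishing twist near
  focus-focus points, \emph{Nonlinearity} 17 (2004);
  arXiv:math/0306392.

\bibitem{Eliasson} L.~H. Eliasson, \emph{Hamiltonian Systems with
  Poisson Commuting Integrals}, thesis, University of Stockholm, 1984.

\bibitem{FGG} E.~Freire, A.~Gasull and A.~Guillamon, First derivative
  of the period function with applications, \emph{J. Differential
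  Equations} 204 (2004).

\bibitem{HL} A.~Haro and A.~Luque, A-posteriori KAM theory with
  optimal estimates for partially integrable systems, \emph{J.
  Differential Equations} 266 (2019); arXiv:1711.05515.

\bibitem{LGJV} R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba and
  J.~Villanueva, KAM theory without action-angle variables,
  \emph{Nonlinearity} 18 (2005).

\bibitem{Rink} B.~Rink, A Cantor set of tori with monodromy near a
  focus-focus singularity, \emph{Nonlinearity} 17 (2004);
  arXiv:nlin/0306058.

\bibitem{Ngoc00} S.~V\~u Ng\d{o}c, Bohr-Sommerfeld conditions for
  integrable systems with critical manifolds of focus-focus type,
  \emph{Comm. Pure Appl. Math.} 53 (2000); arXiv:math/9810137.

\bibitem{Ngoc03} S.~V\~u Ng\d{o}c, On semi-global invariants for
  focus-focus singularities, \emph{Topology} 42 (2003);
  arXiv:math/0208245.

\bibitem{VW} S.~V\~u Ng\d{o}c and C.~Wacheux, Smooth normal forms for
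  integrable Hamiltonian systems near a focus-focus singularity,
  \emph{Acta Math. Vietnam.} 38 (2013); arXiv:1103.3282.

\bibitem{Williamson} J.~Williamson, On the algebraic problem
  concerning the normal forms of linear dynamical systems,
  \emph{Amer. J. Math.} 58 (1936).

\bibitem{Zung96} Nguyen Tien Zung, Kolmogorov condition for integrable
  systems with focus-focus singularities, \emph{Phys. Lett. A} 215
  (1996).

\bibitem{Zung97} Nguyen Tien Zung, A note on focus-focus
  singularities, \emph{Differential Geom. Appl.} 7 (1997);
  arXiv:math/0110147.

\end{thebibliography}

\end{document}
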